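\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\title{Decidability and undecidability for episturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit proved that the class of Sturmian words has a decidable first-order theory over Presburger arithmetic. We determine exactly how far this extends to aperiodic episturmian words over an arbitrary finite alphabet. For each $N$ we define the class of $N$-tame words, which on two letters consists of all Sturmian words. Each of these classes has a decidable theory, and every class with a decidable theory is contained in one of them. In particular, the theory of Arnoux--Rauzy words on three or more letters is undecidable. We also characterize the individual words with a decidable theory, which is new already for Sturmian words.
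\end{abstract}

\maketitle

\section{Introduction}

For an infinite word $y$ over $\Sigma=\{0,\dots,d-1\}$, let $\cN_y$ be the structure $(\N,<,+,0,1,n\mapsto y(n))$. For a class $\cY$ of words, let $\FO(\cY)$ be the set of sentences true in $\cN_y$ for all $y\in\cY$. Repetitions, palindromes and periods can all be expressed in this signature, so an algorithm for $\FO(\cY)$ settles many combinatorial questions about $\cY$. Such algorithms are known for automatic sequences \cite{Buchi,BHMV}, for words built on Pisot numeration systems such as the Tribonacci word \cite{BH,MS,CCDO}, and for characteristic Sturmian words of quadratic slope \cite{HT}.

Each of these results concerns one word at a time. Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite[Theorem A]{HMOSSS} proved that the theory of the whole class of Sturmian words is decidable. Sturmian words are the binary members of a larger family, the episturmian words, which includes the Arnoux--Rauzy words \cite{AR,DJP}. Berth\'e, Karimov and Vahanwala \cite{BKV} showed that the Arnoux--Rauzy words have a decidable monadic second-order (MSO) theory over $(\N,<)$, that is, without addition. In this paper we settle the problem with addition.

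Fix $d\ge2$. For $i\in\Sigma$, let $L_i$ be the substitution with $L_i(i)=i$ and $L_i(c)=ic$ for $c\ne i$. A \textbf{directive word} is a word $\Delta=i_0i_1\cdots\in\Sigma^\omega$ that is not eventually constant. It determines the \textbf{standard word}
\[
x_\Delta=\lim_{n\to\infty}L_{i_0}\cdots L_{i_{n-1}}(i_n).
\]
A word is \textbf{episturmian with directive word $\Delta$} if it has the same factors as $x_\Delta$. Thus our episturmian words are always aperiodic. Such a word is \textbf{Arnoux--Rauzy} if every letter occurs infinitely often in $\Delta$. We split $\Delta$ into runs,
\[
\Delta=e_0^{a_0}e_1^{a_1}e_2^{a_2}\cdots,\qquad a_k\ge1,\quad e_k\ne e_{k+1}.
\]

The dividing line is described by a sliding puzzle. Put $d-1$ distinct tokens on the letters other than $e_0$, one on each. In move $k=0,1,2,\dots$, the token on $e_{k+1}$ slides to the vacant letter $e_k$. Call this token $t_k$. Given a set $U$ of tokens, an index $k\ge1$ is a \textbf{$U$-crossing} if exactly one of $t_{k-1},t_k$ belongs to $U$. We say that $\Delta$ is \textbf{$N$-tame} if, for every $U$,
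\[
\text{among any $N$ consecutive $U$-crossings there is an index $k$ with $a_k<N$.}
\]
We say that $\Delta$ is \textbf{tame} if it is $N$-tame for some $N\geq1$, and use the same terms for the episturmian words with directive word $\Delta$. Let $\cE_{d,N}$ be the class of $N$-tame episturmian words over $\Sigma$.

\begin{thmA}
The theory $\FO(\cE_{d,N})$ is decidable, uniformly in $d$ and $N$. Conversely, every class of episturmian words over $\Sigma$ with a decidable theory is contained in $\cE_{d,N}$ for some $N$.
\end{thmA}

For $d=2$ there is only one token, so there are no crossings, and $\cE_{2,1}$ is the class of all Sturmian words. This case is \cite[Theorem A]{HMOSSS}. For $d=3$ the crossings are the indices $k$ with $e_{k-1}\ne e_{k+1}$, and the other runs may have any length. For every $d$, the class $\cE_{d,N}$ contains all episturmian words with $a_k<N$ for all $k$. On the other hand, for $d\ge3$ the theory of all Arnoux--Rauzy words is undecidable.

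We can also say which individual words have a decidable theory.

\begin{thmB}
The theory of $\cN_{x_\Delta}$ is decidable if and only if $\Delta$ is tame and the MSO theory of $\Delta$ is decidable.
\end{thmB}

Theorem \ref{thm:general} gives the corresponding criterion for an arbitrary class of episturmian words, standard or not. For $d=2$, the paper \cite{HMOSSS} gives a sufficient condition for decidability in terms of the binary expansions of the partial quotients. In Section \ref{sec:sturmian} we show that this condition is not necessary and that $(\R,<,+,\Z,\mathrm e\Z)$ has a decidable theory. Corollary \ref{cor:lower} gives a non-elementary lower bound for every episturmian word. These results address questions from \cite[Section 8]{HMOSSS}.

Tameness has a combinatorial meaning. A word is \textbf{$C$-balanced} if, in any two of its factors of equal length, the numbers of occurrences of each letter differ by at most $C$. Let $x_\Delta^{(k)}$ be the standard word with directive word $e_k^{a_k}e_{k+1}^{a_{k+1}}\cdots$.

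\begin{thmC}
For a set $D$ of directive words over $\Sigma$, the following are equivalent:
\begin{enumerate}
\item there is $N$ such that every $\Delta\in D$ is $N$-tame;
\item there is $C$ such that $x_\Delta^{(k)}$ is $C$-balanced for all $\Delta\in D$ and $k\in\N$.
\end{enumerate}
\end{thmC}

Unbalanced Arnoux--Rauzy words were discovered by Cassaigne, Ferenczi and Zamboni \cite{CFZ}. For $d=3$, the indices with $e_{k-1}\ne e_{k+1}$ already appear in the weak mixing criterion of \cite{CFM}. Sufficient conditions for balance were given in \cite{BCS,DHS}. Recently Bowley \cite{Bowley} proved, for every $d$, that Arnoux--Rauzy words with all $a_k\le h$ are balanced, with a constant of order $(h+3)^{d-2}/d$. Theorem C allows unbounded $a_k$, and in the bounded case our proof gives the constant $20d^2h$.

For decidability we follow the plan of \cite{HMOSSS}: we represent all the structures at once by automata that also read the parameter of the word. That plan needs an adder, and the one of Baranwal, Schaeffer and Shallit \cite{BSS} is specific to two letters. As for Pisot numeration systems \cite{Frougny,BH,CCDO}, it is enough to bound the carries. We do this for tame words in Section \ref{sec:add}. In Section \ref{sec:count} we show that a long failure of tameness allows addition to compare the sizes of finite sets, which leads to undecidability.

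\section{Preliminaries}

Positions in words start at $0$. We write $y[m,n)$ for $y(m)\cdots y(n-1)$, and $|w|_c$ for the number of occurrences of the letter $c$ in $w$.

\subsection{Presburger automata}
A \textbf{Presburger automaton} is a B\"uchi automaton whose finitely many transitions are labelled by Presburger formulas in $r$ variables. It reads sequences in $(\N^r)^\omega$, and may take a transition when the current tuple satisfies the label. We call the accepted set \textbf{P-regular}. Automata of this kind are studied by B\`es \cite{Bes08}. The \textbf{run sequence} of $\Delta$ is $(e_k,a_k)_{k\in\N}$.

\begin{lem}\label{lem:aut}
The following hold effectively.
\begin{enumerate}
\item A P-regular set is recognized by a deterministic Muller automaton that reads, for each tuple, only its cell in a finite Presburger-definable partition of $\N^r$.
\item P-regular sets are closed under Boolean operations and projections, and their emptiness is decidable.
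\item A set of directive words is $\omega$-regular if and only if its set of run sequences is P-regular.
\end{enumerate}
\end{lem}

\begin{proof}
The labels partition $\N^r$ into finitely many cells, and the automaton is an ordinary B\"uchi automaton over the set of cells. So (1) follows from McNaughton's theorem \cite{McN}, and closure under Boolean operations follows by passing to a common partition. To project, quantify the labels existentially. To test emptiness, delete the transitions with unsatisfiable labels.

For (3), recall that the Presburger-definable subsets of $\N$ are the ultimately periodic sets. Hence a finite automaton can compute the cell of $(e,a)$ while reading $e^a$. Conversely, the set of $a$ for which $e^a$ leads from one given state of a B\"uchi automaton to another is ultimately periodic, also if we require a visit to an accepting state on the way.
\end{proof}

By B\"uchi's theorem \cite{Buchi}, the MSO theory of a set $D\subseteq\Sigma^\omega$ is decidable if and only if one can decide whether a given B\"uchi automaton accepts a member of $D$.

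\subsection{Episturmian words}
Fix $\Delta$, and write $x=x_\Delta$ and $x^{(k)}=x_\Delta^{(k)}$. A factor $w$ is \textbf{left special} if $cw$ is a factor for two different letters $c$. The next fact is from \cite{DJP,JP,JV}; see also the survey \cite{GJ}.

\begin{fact}\label{fact:epi}
\begin{enumerate}
\item The word $x$ is uniformly recurrent, and its left special factors are exactly its prefixes.
\item The palindromic prefixes of $x$ are the empty word $w_0$ and the words $w_{n+1}=L_{i_0}\cdots L_{i_{n-1}}(i_n)\,w_n$. The prefix $w_n$ is followed by the letter $i_n$.
\item Let $x'$ be the standard word directed by $i_ni_{n+1}\cdots$. Then $x=L_{i_0}\cdots L_{i_{n-1}}(x')$, and $w_n$ occurs in $x$ exactly at the positions $|L_{i_0}\cdots L_{i_{n-1}}(v)|$ with $v$ a prefix of $x'$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Ada}; see \cite{EPS} for the constant}]\label{fact:bal}
If a word is $C$-balanced, then it has a vector $f$ of letter frequencies, and $\bigl||w|_c-|w|f(c)\bigr|\le C$ for every factor $w$ and letter $c$.
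\end{fact}

Set $\tau_k=L_{e_k}^{a_k}$, so that $\tau_k(e_k)=e_k$ and $\tau_k(c)=e_k^{a_k}c$ for $c\ne e_k$. Set
\[
\mu_k=\tau_0\cdots\tau_{k-1},\qquad \ell_k(c)=|\mu_k(c)|,\qquad q_k=\ell_k(e_k),\qquad p_k=\sum_{j<k}a_jq_j .
\]
The equation $x=\mu_k(x^{(k)})$ cuts $x$ into \textbf{blocks of level $k$}. The block $\mu_k(c)$ ends with $c$. By Fact \ref{fact:epi}, the prefix $u_k=w_{a_0+\dots+a_{k-1}}$ has length $p_k$, and it occurs exactly at the positions where a block of level $k$ starts.

We have $\ell_{k+1}(e_k)=q_k$ and $\ell_{k+1}(c)=\ell_k(c)+a_kq_k$ for $c\ne e_k$. Hence $q_{k-1}\le\ell_k(c)\le p_k+1$ for all $c$, where $q_{-1}=1$. It follows that $q_{k+1}\ge a_kq_k+q_{k-1}$, and summing gives $p_k\le q_k+q_{k-1}-2$. Therefore
\begin{equation}\label{eq:sizes}
\ell_k(c)\le p_k+1<2q_k\qquad\text{and}\qquad a_kq_k<q_{k+1}.
\end{equation}

\subsection{Positions of tokens}
Let $\lambda_k(t)$ be the letter occupied by the token $t$ just before move $k$. Thus $\lambda_k$ is a bijection from the tokens to $\Sigma\setminus\{e_k\}$, with $\lambda_k(t_k)=e_{k+1}$ and $\lambda_{k+1}(t_k)=e_k$. Given $z\colon\Sigma\to\R$, extend it additively to finite words and set
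\[
z_k(c)=z(\mu_k(c)),\qquad \zeta_k=z_k(e_k),\qquad \pi_k=\sum_{j<k}a_j\zeta_j,\qquad R_k(t)=\pi_k-z_k(\lambda_k(t)).
\]
Since $z_{k+1}(e_k)=\zeta_k$ and $z_{k+1}(c)=z_k(c)+a_k\zeta_k$ for $c\ne e_k$, we get
\begin{equation}\label{eq:tokens}
R_k(t_k)=\pi_{k+1}-\zeta_{k+1},\qquad R_{k+1}(t_k)=\pi_{k+1}-\zeta_k,\qquad R_{k+1}(t)=R_k(t)\ \text{ for }t\ne t_k .
\end{equation}
We think of $R_k(t)$ as the position of $t$ on the real line. Move $k$ displaces only $t_k$, by $\zeta_{k+1}-\zeta_k$. If $z$ is the length function, then $z_k=\ell_k$, $\zeta_k=q_k$ and $\pi_k=p_k$.

\section{Encoding positions and intercepts}

We use the numeration of Dumont and Thomas \cite{DT}. For its use with episturmian words, see \cite{JP,Pel}. An \textbf{address} is a sequence $(b_k,c_k)_{k\in\N}$ in which $c_k$ is the letter at position $b_k$ of $\tau_k(c_{k+1})$. In particular $0\le b_k\le a_k$, and $c_k=e_k$ whenever $b_k<a_k$. The address is \textbf{finite} if $b_k=0$ for all large $k$.

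For $n\in\N$, let $n^{(k)}$ be the position in $x^{(k)}$ whose block contains position $n$ of $x$. Let $c_k(n)=x^{(k)}(n^{(k)})$, and define the \textbf{digit} $b_k(n)$ by
\begin{equation}\label{eq:prefix}
x^{(k)}[0,n^{(k)})=\tau_k\bigl(x^{(k+1)}[0,n^{(k+1)})\bigr)\,e_k^{b_k(n)} .
\end{equation}
The words $\mu_k(e_k)$ are longer and longer prefixes of $x$. So $n\mapsto(b_k(n),c_k(n))_k$ is a bijection from $\N$ to the finite addresses. We have $x(n)=c_0(n)$ and $n=\sum_kb_k(n)q_k$. The offset of $n$ in its block of level $k$ is
\[
n_{<k}:=\sum_{j<k}b_j(n)q_j<2q_k .
\]

\begin{lem}\label{lem:digits}
Let $(b_k)$ be finitely supported, with $0\le b_k\le a_k$, and with $b_{k+1}<a_{k+1}$ whenever $b_k>0$. Then the $b_k$ are the digits of $\sum_kb_kq_k$.
\end{lem}

\begin{proof}
Put $c_k=e_k$ for large $k$ and define $c_k$ by downward induction. If $b_k>0$, then $c_{k+1}=e_{k+1}\ne e_k$. So $\tau_k(c_{k+1})$ has length $a_k+1$, and $b_k$ is one of its positions.
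\end{proof}

\begin{lem}\label{lem:local}
Let $n,n',k\in\N$.
\begin{enumerate}
\item If the addresses of $n$ and $n'$ agree at all levels $\le k$, then $x[n,n+p_k)=x[n',n'+p_k)$.
\item If $x[n,n+4q_k)=x[n',n'+4q_k)$, then the addresses of $n$ and $n'$ agree at all levels $<k$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), both positions have the same offset in a block $\mu_k(c)$ with the same $c$, and every such block is followed by $u_k$. For (2), note that by \eqref{eq:sizes} the factor $x[n,n+4q_k)$ contains the first occurrence of $u_k$ that starts after $n$. This occurrence is preceded by the letter $c_k(n)$. So the factor determines $c_k(n)$ and $n_{<k}$, and these determine the address below level $k$.
\end{proof}

By uniform recurrence, the episturmian words with directive word $\Delta$ are the limits of shifts of $x$. By Lemma \ref{lem:local}, the shifts by $n_0,n_1,\dots$ converge if and only if the addresses of $n_0,n_1,\dots$ converge level by level, and the two limits determine each other. So these words $y$ correspond bijectively to the limits $(b_k,c_k)_k$ of finite addresses. We call this limit the \textbf{intercept} of $y$, and $(e_k,a_k,b_k,c_k)_k$ the \textbf{code} of $y$. The code of $x$ is $(e_k,a_k,0,e_k)_k$.

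\section{Recognizing addition for tame words}\label{sec:add}

\subsection{Balance}
Let $M(i)$ be the incidence matrix of $L_i$. The cones $M(i_0)\cdots M(i_{n-1})\R_{\ge0}^\Sigma$ are closed, nonzero and nested, so some probability vector $f$ lies in all of them. In this subsection, $z\colon\Sigma\to\R$ satisfies
\[
\sum_cz(c)f(c)=0\qquad\text{and}\qquad\max z-\min z\le1 .
\]

The first assertion of the next lemma is the known non-expansion property of these matrices; see \cite{DHS,AD}. For the second we use a sum of pairwise distances as a potential, an idea suggested by the study of averaging processes (compare \cite{Chazelle}).

\begin{lem}\label{lem:potential}
For every directive word, $\min z_k\le0\le\max z_k$ and $\max z_k-\min z_k\le1$ for all $k$. Moreover, $\sum_k|\zeta_k|\le5d^2$.
\end{lem}

\begin{proof}
We apply the substitutions one at a time. Put $\phi_n(c)=z(L_{i_0}\cdots L_{i_{n-1}}(c))$ and $\xi_n=\phi_n(i_n)$. Then
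\[
\phi_{n+1}(i_n)=\xi_n,\qquad \phi_{n+1}(c)=\phi_n(c)+\xi_n\quad(c\ne i_n).
\]
By the choice of $f$, each $\phi_n$ is orthogonal to a nonzero nonnegative vector, so $\min\phi_n\le0\le\max\phi_n$. The function $\phi_{n+1}-\xi_n$ arises from $\phi_n$ by replacing one value with $0$. Hence $\max\phi_n-\min\phi_n$ does not increase. This proves the first assertion, and shows that $|\phi_n(c)|\le1$.

Now set
\[
\Gamma_n=\sum_{c<c'}|\phi_n(c)-\phi_n(c')|-\sum_c|\phi_n(c)|,\qquad \gamma_n=|\xi_n|-\min_c|\phi_n(c)|\ge0 .
\]
Using $|r-\xi|+|r+\xi|=2\max(|r|,|\xi|)$, we obtain
\[
\Gamma_n-\Gamma_{n+1}=\sum_{c\ne i_n}\bigl(|\phi_n(c)-\xi_n|+|\phi_n(c)+\xi_n|-2|\phi_n(c)|\bigr)\ge2\gamma_n .
\]
Since $-d\le\Gamma_n\le\binom d2$, it follows that $\sum_n\gamma_n\le d^2/2$.

Put $V_n=\bigl||\xi_{n+1}|-|\xi_n|\bigr|$. As $\xi_n$ is a value of $\phi_{n+1}$, we have $|\xi_{n+1}|\le|\xi_n|+\gamma_{n+1}$. So the total increase of the sequence $(|\xi_n|)$ is at most $d^2/2$, and $\sum_nV_n\le1+d^2$.

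Suppose that $n$ is the last index of a run, so that $i_n\ne i_{n+1}$. Then
\[
\phi_n(i_{n+1})=\xi_{n+1}-\xi_n\qquad\text{and}\qquad\phi_{n+2}(i_n)=\xi_{n+1}+\xi_n,
\]
and one of these two numbers has absolute value $V_n$. Hence $|\xi_n|\le\gamma_n+V_n$ or $|\xi_{n+2}|\le\gamma_{n+2}+V_n$. In both cases
\[
|\xi_n|\le\gamma_n+\gamma_{n+2}+2V_n+V_{n+1}.
\]
At the last index of run $k$ we have $\xi_n=\zeta_k$. Summing gives $\sum_k|\zeta_k|\le d^2+3(1+d^2)\le5d^2$.
\end{proof}

\begin{lem}\label{lem:sum}
If $\Delta$ is $N$-tame, then $\sum_ka_k|\zeta_k|\le2^{d+5}d^2N^2$.
\end{lem}

\begin{proof}
For $k\ge1$ put $\eta_k=|\zeta_{k-1}|+|\zeta_k|+|\zeta_{k+1}|$, so that $\sum_k\eta_k\le15d^2$. By \eqref{eq:tokens},
\begin{equation}\label{eq:G}
G_k:=R_k(t_k)-R_k(t_{k-1})=a_k\zeta_k+\zeta_{k-1}-\zeta_{k+1}.
\end{equation}
Since $G_k$ is a difference of two values of $z_k$, we have $|G_k|\le1$. Call $j\ge1$ \emph{short} if $a_j<N$. For short $j$ we have $|G_j|\le N\eta_j$.

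Let $k^*\ge k$ be least such that $t_{k-1}$ and $t_k$ are connected in the graph on the tokens with edges $\{t_{j-1},t_j\}$ for the short $j\in[k,k^*]$. If there is no such index, put $k^*=\infty$.

We claim that for each $j$ at most $2^{d-1}N$ indices $k$ satisfy $k\le j\le k^*$. Suppose $k<j\le k^*$. Let $U$ be the component of $t_{k-1}$ in the graph given by the short indices in $[k,j)$. Then $k$ is a $U$-crossing, and no $U$-crossing in $[k,j)$ is short. By tameness, $k$ is one of the last $N-1$ of the $U$-crossings before $j$. There are $2^{d-1}$ sets $U$, so the claim follows. In particular, at most $2^{d-1}N$ indices have $k^*=\infty$.

Let $k^*<\infty$, and join $t_{k-1}$ to $t_k$ by a simple path in the graph. Let $m(t)$ be the total distance travelled by $t$ in the moves $k,\dots,k^*$. By \eqref{eq:tokens}, $\sum_tm(t)\le\sum_{j=k}^{k^*}\eta_j$. An edge of the path that comes from the short index $j$ satisfies
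\[
|R_k(t_j)-R_k(t_{j-1})|\le|G_j|+m(t_j)+m(t_{j-1}).
\]
Each token lies on at most two edges of the path, so $|G_k|\le(N+2)\sum_{j=k}^{k^*}\eta_j$. Together with the claim, this gives
\[
\sum_{k\ge1}|G_k|\le2^{d-1}N\bigl(1+15(N+2)d^2\bigr)\le23\cdot2^dd^2N^2 .
\]
Finally, $a_0|\zeta_0|=|z_1(e_1)-z_0(e_1)|\le2$, and \eqref{eq:G} gives $\sum_{k\ge1}a_k|\zeta_k|\le\sum_{k\ge1}|G_k|+10d^2$. Adding these bounds proves the lemma.
\end{proof}

\begin{cor}\label{cor:balanced}
If $\Delta$ is $N$-tame, then every $x^{(k)}$ is $2^{d+7}d^2N^2$-balanced. If $a_j\le h$ for all $j$, then every $x^{(k)}$ is $20d^2h$-balanced.
\end{cor}

\begin{proof}
Both hypotheses survive the deletion of initial runs, so we may take $k=0$. Fix a letter $c$, and let $z(c)=1-f(c)$ and $z(c')=-f(c)$ for $c'\ne c$. By \eqref{eq:prefix}, $z(x[0,n))=\sum_jb_j(n)\zeta_j$. For factors $w,w'$ of equal length, $|w|_c-|w'|_c=z(w)-z(w')$ is a signed sum of four such values. So its absolute value is at most $4\sum_ja_j|\zeta_j|$. Now apply Lemma \ref{lem:sum} or Lemma \ref{lem:potential}.
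\end{proof}

\subsection{Carries}
Let $P_k(n)\in\N^\Sigma$ count the letters of $x^{(k)}[0,n^{(k)})$. The \textbf{carries} of $X,Y,Z\in\N$ are the vectors $s_k=P_k(X)+P_k(Y)-P_k(Z)$. They vanish for large $k$, and the coordinates of $s_0$ add up to $X+Y-Z$. By \eqref{eq:prefix},
\begin{equation}\label{eq:carry}
s_k=s_{k+1}+\Bigl(a_k\sum_{c\ne e_k}s_{k+1}(c)+b_k(X)+b_k(Y)-b_k(Z)\Bigr)\mathbf 1_{e_k},
\end{equation}
where $\mathbf 1_c$ is the unit vector at $c$. Let $\cB_K$ be the set of directive words for which $\|s_k\|_\infty\le K$ for all $k$ whenever $X+Y=Z$.

\begin{lem}\label{lem:carry}
Let $C\ge1$. If every $x^{(k)}$ is $C$-balanced, then $\Delta\in\cB_{20Cd}$.
\end{lem}

\begin{proof}
Let $X+Y=Z$, and let $f_k$ be the frequency vector of $x^{(k)}$. In $x^{(k)}$ every letter other than $e_k$ is preceded by $e_k$. So $f_k(e_k)\ge1/2$ and $\ell_k\cdot f_k\ge q_k/2$. By Fact \ref{fact:bal}, $s_k=\kappa f_k+r$ with $\kappa\in\Z$ and $\|r\|_\infty\le3C$. Since $\ell_k\cdot P_k(n)=n-n_{<k}$, we have
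\[
|\ell_k\cdot s_k|=|Z_{<k}-X_{<k}-Y_{<k}|\le4q_k .
\]
By \eqref{eq:sizes}, $|\ell_k\cdot r|\le6Cdq_k$. Hence $|\kappa|\le8+12Cd$, and $\|s_k\|_\infty\le8+12Cd+3C\le20Cd$.
\end{proof}

\section{Translating between sentences and automata}

\begin{prop}\label{prop:toaut}
Given $d$, $K$ and a sentence $\varphi$, one can compute a Presburger automaton that accepts exactly the codes of the episturmian words $y$ with directive word in $\cB_K$ and $\cN_y\models\varphi$. This remains true if $\varphi$ may also quantify over the words with the same factors as $y$, and refer to their letters.
\end{prop}

\begin{proof}
All relations below have the run sequence as an additional argument. We represent a natural number by its address, and a level by a $0$--$1$ sequence with a single $1$. Being an address and being a finite address are P-regular conditions.

Let $\mathrm{Add}_K(X,Y,Z)$ state that \eqref{eq:carry} has an eventually zero solution in $\{-K,\dots,K\}^\Sigma$ with $\sum_cs_0(c)=0$. This relation is P-regular: an automaton can keep $s_k$ in its state, and for fixed $s_k$ and $s_{k+1}$ the equation is linear in $a_k$ and the digits. The only eventually zero solution of \eqref{eq:carry} is the sequence of carries. So $\mathrm{Add}_K(X,Y,Z)$ implies $X+Y=Z$, and
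\[
\Delta\in\cB_K\iff\forall X\,\forall Y\,\exists Z\ \mathrm{Add}_K(X,Y,Z).
\]
By Lemma \ref{lem:aut}(2), this is a P-regular condition. When it holds, $\mathrm{Add}_K$ is the graph of addition, from which $<$, $0$ and $1$ are definable.

An address $\rho$ is an intercept if and only if for every level $k$ some finite address agrees with $\rho$ up to level $k$. The word $y$ with intercept $\rho$ satisfies $y(i)=c$ if and only if for every $k$ there is $n$ whose address agrees with $\rho$ up to level $k$ and $c_0(n+i)=c$. Both conditions are P-regular. The result follows from Lemma \ref{lem:aut}(2) by induction on $\varphi$.
\end{proof}

For the converse we read digits inside $\cN_y$. This is modelled on Hieronymi's use of Ostrowski digits in $(\R,<,+,\Z,\alpha\Z)$ \cite{H}. No tameness is needed. We represent the level $k$ by the number $p_k$.

\begin{lem}\label{lem:def}
The following are definable in $\cN_y$, by formulas that depend only on $d$:
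\begin{enumerate}
\item the word $x$, the set of levels, and the maps sending $k$ to $e_k$, $q_k$ and $a_kq_k$;
\item the relation $m\in Q_k$, where $Q_k=\{jq_k:0\le j\le a_k\}$;
\item the maps sending $(n,k)$ to $n_{<k}$, $b_k(n)q_k$ and $c_k(n)$;
\item the maps sending $k$ to $b_kq_k$ and $c_k$, where $(b_k,c_k)_k$ is the intercept of $y$.
\end{enumerate}
Moreover, $\cN_y$ interprets quantification over finite sets of levels.
\end{lem}

\begin{proof}
We use Fact \ref{fact:epi}. We have $x(n)=c$ if and only if $y$ has a left special factor of length $n+1$ ending in $c$. Hence the set of lengths $|w_n|$ is definable. The numbers $p_k$ are $0$ and those $|w_n|$ with $x(|w_n|)\ne x(|w_{n-1}|)$, and $e_k=x(p_k)$. The lengths $|w_n|$ in $[p_k,p_{k+1}]$ form the set $p_k+Q_k$. This gives (1) and (2).

The number $n-n_{<k}$ is the last position $\le n$ at which $u_k$ occurs in $x$. The letter $c_k(n)$ precedes the next occurrence, and $b_k(n)q_k=n_{<k+1}-n_{<k}$. This gives (3). By Lemma \ref{lem:local}, $(b_k,c_k)=(b_k(n),c_k(n))$ for every $n$ with $x[n,n+4q_{k+1})=y[0,4q_{k+1})$. This gives (4).

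Finally, let a pair $(n,n')$ represent the set $\{k:b_k(n)>0\text{ or }b_k(n')>0\}$. Every finite set is represented: apply Lemma \ref{lem:digits} to its even and its odd elements separately.
\end{proof}

\begin{prop}\label{prop:tosent}
Given a Presburger automaton, one can compute a sentence that holds in $\cN_y$, for an episturmian word $y$ over $\Sigma$, exactly when the automaton accepts the code of $y$.
\end{prop}

\begin{proof}
By quantifier elimination, a Presburger condition on $(e_k,a_k,b_k,c_k)$ is a Boolean combination of conditions on the two letters, linear inequalities in $a_k$ and $b_k$, and congruences for $a_k$ or $b_k$. To express an inequality, multiply it by $q_k$. For $0\le j\le a_k$ and $0\le r<m$, we have $j\equiv r\pmod m$ if and only if $jq_k=mn+rq_k$ for some $n\in Q_k$. So by Lemma \ref{lem:def} each such condition defines a set of levels in $\cN_y$.

Now take the deterministic automaton from Lemma \ref{lem:aut}(1). Its state at level $k$ is definable by quantifying over finite sets of levels. Acceptance depends only on which states occur at infinitely many levels, and so is expressible.
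\end{proof}

\section{Counting in words that are not tame}\label{sec:count}

\begin{prop}\label{prop:count}
There is a formula $\theta$, depending only on $d$, with the following property. For every $m\ge1$ there is $N$ such that, whenever the episturmian word $y$ is not $N$-tame, there are a set $\Lambda$ of $m$ levels and parameters with which $\theta$ defines the relation $|S|=|S'|$ on subsets of $\Lambda$ in $\cN_y$.
\end{prop}

\begin{proof}
Put $B=2m+2$, $H=3d^2m$ and $N=2B^d+2H$. Suppose $y$ is not $N$-tame. Then there are a set $U$ and $N$ consecutive $U$-crossings $k$, all with $a_k\ge N>2H$. From now on, \emph{crossing} means one of these $N$ indices. We construct a definable function of $S$ that is affine in $|S|$ with nonzero slope.

\medskip\noindent\textbf{Step 1: intervals in which the same tokens move.}
Let $I$ be the interval from the predecessor of the first crossing to the last crossing. Colour $k\in I$ according to whether $t_k\in U$. Then $I$ consists of $N+1$ maximal monochromatic segments. For an interval $J$, put $T(J)=\{t_k:k\in J\}$.

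Start with an interval $J$ made of $2B^d$ segments, and cut it into $B$ intervals with equally many segments. If one of them has a smaller token set than $J$, replace $J$ by it and repeat. Since $T(J)$ has fewer than $d$ elements at the start, there are fewer than $d-1$ replacements. We end with consecutive intervals $J_1<\dots<J_B$ that have at least two segments each and a common token set $T$. Let $J$ be their union.

\medskip\noindent\textbf{Step 2: a telescoping identity.}
Give the tokens the weights
\[
v(t)=\begin{cases}|T\setminus U|&\text{if }t\in T\cap U,\\-|T\cap U|&\text{if }t\in T\setminus U,\\0&\text{if }t\notin T.\end{cases}
\]
Then $\sum_tv(t)=0$ and $|v(t)|\le d-1$. Put $g_k=v(t_{k-1})-v(t_k)$. If $k-1,k\in J$, then $g_k=\pm|T|$ when $k$ is a crossing, and $g_k=0$ otherwise.

Let $R_k(t)=p_k-\ell_k(\lambda_k(t))$ be the token positions for the length function. For $k\ge1$ set
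\[
\delta_k=\sum_tv(t)R_k(t)-v(t_{k-1})q_k=-\sum_tv(t)\ell_k(\lambda_k(t))-v(t_{k-1})q_k .
\]
By \eqref{eq:sizes}, $|\delta_k|\le2d^2q_k$. By \eqref{eq:tokens}, move $k$ adds $v(t_k)(q_{k+1}-q_k)$ to $\sum_tv(t)R_k(t)$. Therefore
\begin{equation}\label{eq:delta}
\delta_{k+1}-\delta_k=g_kq_k .
\end{equation}

There are consecutive crossings $h_1<h_2$ with $h_1-1,h_2\in J_1\cup J_2$. By \eqref{eq:delta}, $\delta_{h_2+1}-\delta_{h_1+1}=g_{h_2}q_{h_2}\ne0$. So we can choose $h\in\{h_1,h_2\}$ with $\delta:=\delta_{h+1}\ne0$. Note that $|\delta|\le3d^2q_h$.

Let $r_i=\min J_{2i+1}$ for $1\le i\le m$, let $r_{m+1}=\infty$, and let $\Lambda=\{r_1,\dots,r_m\}$. For $S\subseteq\Lambda$ put $E(S)=\sum_{r\in S}\delta_r$ and $\nu_S(k)=|\{r\in S:r>k\}|$. Let $W$ be the set of crossings strictly between $h$ and $r_m$. By \eqref{eq:delta},
\begin{equation}\label{eq:E}
E(S)=|S|\,\delta+\sum_{k\in W}g_k\,\nu_S(k)\,q_k .
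\end{equation}

\medskip\noindent\textbf{Step 3: defining $E$.}
Let $r=r_i$ and $t\in T$. Let $j$ be the first index in $J_{2i+1}$ with $t_j=t$. By \eqref{eq:tokens}, $R_r(t)=R_j(t)=p_{j+1}-q_{j+1}$, that is,
\[
\ell_r(\lambda_r(t))=q_{j+1}-\sum_{k=r}^ja_kq_k,\qquad\text{where }j+1<r_{i+1}.
\]
Substitute this into the definition of $\delta_r$. We obtain one finitely supported sequence of integers $D_k$ with $|D_k|\le2d^2a_k$ such that
\[
\delta_{r_i}=\sum_{r_i\le k<r_{i+1}}D_kq_k\qquad(1\le i\le m).
\]
Write $(D_k)$ as a sum of $4d^2$ sequences minus a sum of $4d^2$ sequences, where each sequence is finitely supported, has its $k$-th entry in $[0,a_k]$, and vanishes at all even or at all odd levels. By Lemma \ref{lem:digits}, these are the digit sequences of numbers $X_1,\dots,X_{4d^2}$ and $Y_1,\dots,Y_{4d^2}$, and they remain digit sequences when entries are replaced by $0$.

For $S\subseteq\Lambda$, let $X|_S$ be the number whose digits agree with those of $X$ on the intervals $[r_i,r_{i+1})$ with $r_i\in S$, and vanish elsewhere. Then
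\[
E(S)=\sum_{j=1}^{4d^2}\bigl(X_j|_S-Y_j|_S\bigr).
\]
By Lemma \ref{lem:def}, a fixed formula defines $E$ from $\Lambda$ and the parameters $X_j,Y_j$.

\medskip\noindent\textbf{Step 4: extracting $|S|$.}
Take $h$ and $O=Hq_h+H\sum_{k\in W}q_k$ as further parameters. By \eqref{eq:E},
\[
O+E(S)=\bigl(Hq_h+|S|\delta\bigr)+n,\qquad\text{where }n=\sum_{k\in W}\bigl(H+g_k\nu_S(k)\bigr)q_k .
\]
The coefficients in the last sum lie in $[0,2H]$, so they are less than the corresponding $a_k$. By Lemma \ref{lem:digits} they are the digits of $n$. Hence $n_{<h+1}=0$ and $c_{h+1}(n)=e_{h+1}$, so $n$ is the first position of a block of level $h+1$ and length $q_{h+1}$. Moreover,
\[
0\le Hq_h+|S|\delta\le2Hq_h<a_hq_h<q_{h+1}.
\]
Therefore
\[
F(S):=\bigl(O+E(S)\bigr)_{<h+1}=Hq_h+|S|\delta .
\]
The function $F$ is definable by Lemma \ref{lem:def}. Since $\delta\ne0$, we can take for $\theta$ the formula $F(S)=F(S')$.
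\end{proof}

Monadic logic over a linear order becomes undecidable once sizes of sets can be compared; see \cite{Bes13} for this classical fact and its history. We include the argument for the form we need.

\begin{thm}\label{thm:undec}
Let $\cY$ be a class of episturmian words over $\Sigma$ that is not contained in any $\cE_{d,N}$. Then $\FO(\cY)$ is undecidable.
\end{thm}

\begin{proof}
Equality of size is the only relation $\approx$ on the subsets of a finite linear order $\Lambda$ such that $\emptyset\approx\emptyset$, the empty set is related to no other set on either side, and
\[
S\approx S'\iff S\setminus\{\min S\}\approx S'\setminus\{\min S'\}\qquad\text{for nonempty }S,S'.
\]
So a formula can say that given $\Lambda$ and parameters are \emph{good}, meaning that $\theta$ defines equality of size on the subsets of $\Lambda$.

For good parameters and nonempty $S_1,S_2,S_3\subseteq\Lambda$, the relation $|S_1|+|S_2|=|S_3|$ is definable using a partition of $S_3$. The relation $|S_1|\cdot|S_2|=|S_3|$ is definable as well. It holds if and only if $S_3$ can be cut into consecutive pieces of size $|S_1|$ whose least elements form a set of size $|S_2|$.

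Given a Diophantine equation, we can thus compute a sentence $\sigma$ saying that, for some good $\Lambda$ and parameters, the equation has a solution in positive integers that is witnessed by subsets of $\Lambda$. If the equation has no solution in positive integers, then $\sigma$ fails in every $\cN_y$. If it has one, then $\sigma$ holds for some $y\in\cY$, by Proposition \ref{prop:count} with $m$ large. So $\neg\sigma\in\FO(\cY)$ exactly when there is no solution, and this is undecidable \cite{Mat}.
\end{proof}

\section{Decidability results}

\begin{thm}\label{thm:general}
Let $\cY$ be any class of episturmian words over $\Sigma$. Then $\FO(\cY)$ is decidable if and only if
\begin{enumerate}
\item $\cY\subseteq\cE_{d,N}$ for some $N$, and
\item it is decidable whether a given Presburger automaton accepts the code of some $y\in\cY$.
\end{enumerate}
\end{thm}

\begin{proof}
The two conditions are necessary by Theorem \ref{thm:undec} and Proposition \ref{prop:tosent}. Suppose they hold. By Corollary \ref{cor:balanced} and Lemma \ref{lem:carry}, all directive words of members of $\cY$ lie in $\cB_K$, where $K=20\cdot2^{d+7}d^3N^2$. So $\varphi\in\FO(\cY)$ if and only if the automaton for $\neg\varphi$ from Proposition \ref{prop:toaut} accepts the code of no member of $\cY$.
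\end{proof}

\begin{proof}[Proof of Theorem A]
An automaton reading the run sequence can check $N$-tameness. It stores $\lambda_k$ and, for each $U$, the number of $U$-crossings since the last one with $a_k<N$. Take $K$ as above, intersect this automaton with the one for $\neg\varphi$ from Proposition \ref{prop:toaut}, and test for emptiness. This decides whether $\varphi\in\FO(\cE_{d,N})$. The converse is Theorem \ref{thm:undec}.
\end{proof}

The same algorithm works for the standard words in $\cE_{d,N}$ and for the Arnoux--Rauzy words in $\cE_{d,N}$, since both restrictions are P-regular conditions on codes.

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{thm:general} to $\{x_\Delta\}$. The code of $x_\Delta$ is $(e_k,a_k,0,e_k)_k$. So by Lemma \ref{lem:aut}(3), condition (2) says that one can decide whether a given B\"uchi automaton accepts $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
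Corollary \ref{cor:balanced} shows that (1) implies (2). Assume (2). By Lemma \ref{lem:carry}, $D\subseteq\cB_K$ for some $K$. The class of all episturmian words with directive word in $\cB_K$ has a decidable theory, by Proposition \ref{prop:toaut} and Lemma \ref{lem:aut}(2). By Theorem \ref{thm:undec}, it is contained in some $\cE_{d,N}$.
\end{proof}

\begin{cor}
For $d\ge3$, the theory of the class of Arnoux--Rauzy words over $\Sigma$ is undecidable. Moreover, there is a directive word $\Delta$ with decidable MSO theory such that $x_\Delta$ is Arnoux--Rauzy and the theory of $\cN_{x_\Delta}$ is undecidable.
\end{cor}

\begin{proof}
Let $e_k=k\bmod d$ and $a_k=k+1$. Then $t_{k-1}\ne t_k$ for all $k\ge1$, so some set $U$ has infinitely many crossings. As $a_k\to\infty$, the word $\Delta$ is not tame, and Theorem \ref{thm:undec} applies. For any finite Presburger partition of $\N^2$, the sequence of cells of $(e_k,a_k)$ is effectively ultimately periodic. By Lemma \ref{lem:aut}, the MSO theory of $\Delta$ is decidable.
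\end{proof}

\begin{cor}\label{cor:lower}
For every episturmian word $y$, the structure $\cN_y$ interprets the standard model of the weak monadic second-order theory of $(\N,<)$. No nonempty class of episturmian words over $\Sigma$ has a theory decidable in elementary time.
\end{cor}

\begin{proof}
Lemma \ref{lem:def} gives an interpretation that does not depend on $y$. The lower bound then follows from Meyer's theorem \cite{Meyer}.
\end{proof}

\section{Consequences for Sturmian words}\label{sec:sturmian}

Let $\alpha=[0;\alpha_1,\alpha_2,\dots]$ be irrational, and let $\cR_\alpha=(\R,<,+,\Z,\alpha\Z)$. Put
\[
\Delta_\alpha=0^{\alpha_1-1}1^{\alpha_2}0^{\alpha_3}\cdots,\qquad x=x_{\Delta_\alpha},\qquad y_\rho(n)=\lfloor(n+1)\alpha+\rho\rfloor-\lfloor n\alpha+\rho\rfloor .
\]
We use the following facts from \cite[Chapter 2]{Lothaire}. We have $y_0=0x$. The words with the same factors as $x$ are the $y_\rho$ with $\rho\in[0,1)$ and their analogues defined with ceilings. Among these words, the $y_\rho$ are exactly those without the suffix $1x$. The map $\rho\mapsto y_\rho$ on $[0,1)$ is strictly increasing for the lexicographic order.

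The two classes in \cite[Theorem A]{HMOSSS} consist of all words $y_\rho$ and of all words $y_0$, as $\alpha$ varies. Since $x$ is definable, each is cut out of $\cE_{2,1}$ by a single sentence. So that theorem is indeed contained in our Theorem A.

\begin{thm}\label{thm:real}
The theory of $\cR_\alpha$ is decidable if and only if the MSO theory of $\Delta_\alpha$ is decidable.
\end{thm}

\begin{proof}
The structure $\cR_\alpha$ defines a copy of $\cN_{y_0}$ \cite[Section 1]{HMOSSS}, and hence of $\cN_x$. So one direction follows from Theorem B.

For the other, expand $\cN_x$ by a second sort for the words with the same factors as $x$. Since $\Delta_\alpha$ is tame, Proposition \ref{prop:toaut} and Lemma \ref{lem:aut}(3) reduce the theory of this expansion to the MSO theory of $\Delta_\alpha$. It remains to interpret $\cR_\alpha$ in the expansion.

The facts above give a definable copy of $([0,1),<)$. The fractional part $\{n\alpha\}$ corresponds to the $n$-th shift of $0x$, so $n\mapsto\{n\alpha\}$ is definable. Addition $\oplus$ modulo $1$ is definable too, because its graph is the closure of the set of triples $(\{m\alpha\},\{n\alpha\},\{(m+n)\alpha\})$ in the circle topology.

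Represent $n\alpha+r\ge0$, where $n\in\N$ and $0\le r<\alpha$, by the pair $(n,r)$. The order is lexicographic. The sum of $(n,r)$ and $(n',r')$ is $(n+n',r\oplus r')$ if $r\le r\oplus r'<\alpha$, and is $(n+n'+1,r\oplus r'\ominus\alpha)$ otherwise. The set $\alpha\N$ is given by $r=0$, and $\N$ is given by $\{n\alpha\}\oplus r=0$. Passing to differences yields $\cR_\alpha$.
\end{proof}

In \cite[Section 8.1]{HMOSSS} it is shown that $\cR_\alpha$ has a decidable theory if B\"uchi acceptance is decidable for some word $\#v_1\#v_2\cdots$, where $v_k$ is a binary representation of $\alpha_k$, possibly padded with zeros. The authors ask whether this condition is necessary, and they ask about natural non-quadratic numbers such as $\mathrm e$.

\begin{cor}
The theory of $(\R,<,+,\Z,\mathrm e\Z)$ is decidable. There is an irrational $\alpha$ for which $\cR_\alpha$ has a decidable theory although the condition above fails.
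\end{cor}

\begin{proof}
By Theorem \ref{thm:real} and Lemma \ref{lem:aut}, the theory of $\cR_\alpha$ is decidable whenever, for every finite Presburger partition of $\N$, the sequence of cells of the $\alpha_k$ is effectively ultimately periodic. This holds for $1/\mathrm e=[0;2,1,2,1,1,4,1,1,6,\dots]$. Scaling by $\mathrm e$ turns $\cR_{1/\mathrm e}$ into $(\R,<,+,\mathrm e\Z,\Z)$, which proves the first claim.

For the second, let $g$ be a computable function with positive integer values and undecidable range. Let $\alpha_k$ be the least multiple of $k!$ whose binary expansion, read from the most significant digit, begins with $1^{g(k)}0$. It exists because the numbers with this beginning contain arbitrarily long intervals. For every Presburger partition, the sequence of cells of the $\alpha_k$ is effectively eventually constant. So $\cR_\alpha$ has a decidable theory. However, given $n$, a B\"uchi automaton reading $\#v_1\#v_2\cdots$ can test whether the expansion of some $\alpha_k$ begins with $1^n0$, whatever the padding. Deciding acceptance would therefore decide the range of $g$.
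\end{proof}

\section{Conclusion and Outlook}

\subsection{Other words of linear complexity}
Theorem \ref{thm:general} is a complete criterion for episturmian words. We have no such criterion for codings of interval exchanges, or for words of linear factor complexity in general. Balance cannot be the answer there. The codings of irrational rotations by an arbitrary interval have a decidable common theory by \cite[Theorem B]{HMOSSS}. Yet by Kesten's theorem \cite{Kesten}, such a coding is not balanced unless the length of the interval lies in $\Z+\alpha\Z$, where $\alpha$ is the angle.

\subsection{Implementation}
Corollary \ref{cor:lower} rules out an elementary algorithm, but the experience with Pecan in \cite{HMOSSS} shows that specific statements can still be within reach. Our bound on the carries is far too large for that purpose, and we have not implemented the procedure. It would be useful to know the least $K$ such that $\cB_K$ contains all $N$-tame directive words, starting with $d=3$.

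\end{document}
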